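\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cS}{\mathcal{S}}

\title[The Schr\"odinger--KdV system on the half-line]{A short proof of local well-posedness for the Schr\"odinger--KdV system on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Compaan, Shin and Tzirakis on local well-posedness and nonlinear smoothing for the Schr\"odinger--KdV system on the half-line. It covers all of their Sobolev indices and a somewhat larger range of smoothing exponents. The multilinear estimates are reduced to a pointwise inequality for the multiplier. The correction terms in the boundary trace are handled by the one-dimensional Sobolev product law, and uniqueness is deduced from uniqueness for the linear problem.
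\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Schr\"odinger--KdV system on the right half-line with Dirichlet data,
\begin{equation}\label{SKdV}
\begin{cases}
i\partial_t u+\partial_x^2u=\alpha uv+\beta|u|^2u,\\
\partial_t v+\partial_x^3v+v\partial_xv=\gamma\partial_x(|u|^2),\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\\
u(0,t)=f(t),\quad v(0,t)=g(t),
\end{cases}\qquad x>0,\ t>0.
\end{equation}
The complex function $u$ represents a short wave and the real function $v$ a long wave. The constants $\alpha,\beta,\gamma$ are real, and $\beta=0$ is known as the resonant case.

On the whole line, the low regularity theory was developed by Wu \cite{Wu} and later extended in \cite{CLS,BCZ}. On the half-line, Cavalcante and Corcho \cite{CC,CC1} used the boundary forcing method of \cite{CK,Ho}, and Himonas and Yan \cite{HY} used the unified transform. Compaan, Shin and Tzirakis \cite{CST} then reached Wu's range of indices, up to the regularity at which a second compatibility condition appears. They combined Bourgain's spaces \cite{Bo} with the Laplace transform formulas of \cite{BSZ1,ET,CT}. For the KdV equation alone, Cavalcante \cite{Ca} has recently treated the endpoint $H^{-3/4}(\R^+)$.

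Our purpose is to simplify the proof of the main theorem of \cite{CST}. The notation in its statement is explained in Sections \ref{sec:notation} and \ref{sec:solution}.

\begin{definition}
A pair $(s,k)$ is admissible if $s,k\ne\frac12$,
\[
-\tfrac3{16}<s<\tfrac52,\qquad -\tfrac34<k<\tfrac72,\qquad s-2<k<\min(4s,s+1),
\]
and, when $\beta\neq0$, also $s\ge0$. For such a pair put
\[
a_*=\begin{cases}
\min\big(k-s+2,\ \frac{k+1}2,\ \frac52-s,\ \frac12\big),&\beta=0,\\[2pt]
\min\big(k-s+2,\ \frac{k+1}2,\ \frac52-s,\ \frac12,\ 2s\big),&\beta\ne0.
\end{cases}
\]
\end{definition}

\begin{thm}\label{main}
Let $(s,k)$ be admissible. Then \eqref{SKdV} is locally well-posed in $H^s(\R^+)\times H^k(\R^+)$, as specified in Definition \ref{def:LWP}. If $T_{\max}$ is the lifetime of the solution and $S_0^t(u_0,f)$ is the linear Schr\"odinger evolution of the same data, then
\[
u-S_0^t(u_0,f)\in C\big([0,T_{\max});H^{s+a}(\R^+)\big)\qquad\text{for }0\le a<a_*.
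\]
\end{thm}

This contains \cite[Theorem 1.2]{CST}. There the entry $k-s+2$ in $a_*$ is replaced by the smaller number $\frac12(k-s+2)$, or by $\frac12(s+k+\frac32)$ when $s<0$. We do not revisit the separate global result of that paper.

We keep the integral formulation of \cite{CST} and, in essence, its function spaces. We replace the three longest parts of the argument.

\emph{The multilinear estimates.} In \cite{CST} the two coupling terms take eight and six cases, with subcases, while the KdV estimate and the cubic smoothing estimate are quoted from \cite{Ho} and \cite{ET}. We show that a trilinear form is bounded as soon as its multiplier satisfies one pointwise inequality (Lemma \ref{lem:tri}). The proof consists of Cauchy--Schwarz and the factorization of a polynomial. Both coupling terms then follow from a single computation with two cases, and the same tools give the two quoted estimates. The use of Cauchy--Schwarz here goes back to Kenig, Ponce and Vega \cite{KPV}, and the roles of resonance and transversality were made systematic by Tao \cite{T1}. Bilinear bounds with a transversality weight appear in \cite{Wu,CST}. The closest general criteria known to us are the frequency-restricted estimates of \cite{COS,CLS}, which leave sublevel integrals to be estimated in each application.

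\emph{The boundary trace.} Above regularity $\frac12$, the trace of the Duhamel integral involves a correction term \cite{ET,CT}, which \cite{CST} controls with four more multilinear estimates. We observe that it is bounded by a norm obeying the Sobolev product law in $t$. All four estimates then reduce to adding exponents.

\emph{Uniqueness.} The route in \cite{CST} passes through an energy estimate for the nonlinear system, persistence of regularity, and approximation. We need only uniqueness for the two linear equations, together with the contraction estimate read in a restriction norm. Working in restriction spaces is a familiar device; see \cite{BSZ2,Fa} for KdV.

Section \ref{sec:notation} sets up the spaces and Section \ref{sec:solution} defines solutions. Section \ref{sec:estimates} proves the linear estimates, for both equations at once, and states the nonlinear ones. Theorem \ref{main} is deduced in Section \ref{sec:main}, and the nonlinear estimates are proved in Section \ref{sec:proofs}. The Appendix lists the five textbook inequalities that we use without proof.

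\section{Notation \& Function spaces}\label{sec:notation}

\subsection{Notation}
We write $\wh w(\xi,\tau)=\iint e^{-i(x\xi+t\tau)}w\,dx\,dt$, and similarly in one variable. Also $D=-i\partial_x$, $\lb y\rb=(1+y^2)^{1/2}$, $y_\pm=\max(\pm y,0)$ and $Q_T=\R^+\times(0,T)$. The indicator of $\R^+$ is $\chi$. Fix a real $\eta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\eta_T(t)=\eta(t/T)$.

Both linear equations have the form $Lw=F$ with $L=\partial_t-i\phi(D)$, where
\[
(m,\phi)=(2,-\xi^2)\quad\text{(Schr\"odinger)}\qquad\text{or}\qquad(m,\phi)=(3,\xi^3)\quad\text{(Airy)}.
\]
To a spatial regularity $r$ we attach a trace regularity and a \emph{defect},
\[
\sigma=\sigma(r)=\frac12+\frac{2r-1}{2m},\qquad d(r)=\frac{(1-2r)_+}{2m}.
\]
Thus $\sigma$ equals $\frac{2r+1}4$ or $\frac{r+1}3$, and $\frac12-d(r)=\min(\frac12,\sigma)$. Throughout,
\[
b=\tfrac12-2\theta,\qquad \nu=\tfrac12+\theta,
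\]
where $0<\theta\le\frac1{20}$ is small in terms of $s,k,a$. Implicit constants may depend on these parameters and on $\alpha,\beta,\gamma$.

\subsection{Function spaces}
The space $H^r(\R^+)$ consists of restrictions of elements of $H^r(\R)$ and has the quotient norm. The data space $\mathcal H^{s,k}$ consists of all
\[
(u_0,f,v_0,g)\in H^s(\R^+)\times H^{\frac{2s+1}4}(\R^+)\times H^k(\R^+)\times H^{\frac{k+1}3}(\R^+)
\]
with $v_0,g$ real, $u_0(0)=f(0)$ if $s>\frac12$, and $v_0(0)=g(0)$ if $k>\frac12$.

Split $w=w^\flat+w^\sharp$, where $\wh{w^\sharp}$ is the restriction of $\wh w$ to $\{|\tau|\ge2\lb\xi\rb^m\}$. Define
\begin{gather*}
\|w\|_{X_\phi^{r,c}}=\|\lb\xi\rb^r\lb\tau-\phi(\xi)\rb^c\wh w\|_{L^2},\qquad
\|w\|_{D_\nu}=\|\mathbf 1_{|\xi|\le1}\lb\tau\rb^\nu\wh w\|_{L^2},\qquad
\|w\|_{A^\kappa}=\|\lb\tau\rb^\kappa\wh w\|_{L^2_\tau L^1_\xi},\\
\|w\|_{Z_\phi^r}=\|w\|_{X_\phi^{r,1/2}}+\|w\|_{D_\nu}+\|\lb\xi\rb^r\wh w\|_{L^2_\xi L^1_\tau}+\|w\|_{A^\sigma},\qquad
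\|F\|_{N_\phi^r}=\|F\|_{X_\phi^{r,\nu-1}}+\|F^\sharp\|_{A^{\sigma-1}}.
\end{gather*}
The norm $D_\nu$ is taken from \cite{CK}, and the last term in $N^r_\phi$ is the correction term of \cite{ET,CT}. We write $X,Z,N$ in the Schr\"odinger case and $\wt X,\wt Z,\wt N$ in the Airy case.

By dominated convergence, $A^\kappa\subset C_xH^\kappa_t$ and $Z^r_\phi\subset C_tH^r_x\cap C_xH^\sigma_t$. Multiplication by a $C_c^\infty$ function of $t$ is bounded on $X^{r,c}_\phi$, $D_\nu$ and $Z^r_\phi$, because translating $\tau$ by $\lambda$ changes each weight by at most a power of $\lb\lambda\rb$. The substitution $y=\phi(\xi)$ on $|\xi|\ge1$ gives
\begin{equation}\label{kato}
\sup_\tau\int\lb\xi\rb^{m-1}\lb\tau-\phi(\xi)\rb^{-p}\,d\xi<\infty\qquad(p>1).
\end{equation}

\begin{lem}\label{lem:trace}
Suppose $\sigma(r)>0$. Then
\begin{enumerate}
\item[(a)] $\|w^\flat\|_{A^{\sigma(r)}}\lesssim\|w\|_{X^{r,c}_\phi}$ if $c>\frac12$;
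\item[(b)] $\|w^\sharp\|_{A^\kappa}\lesssim\|w\|_{X^{r,c}_\phi}$ if $c\in\R$ and $\kappa<c-d(r)$;
\item[(c)] $\|w\|_{A^\kappa}\lesssim\|w\|_{X^{r,b}_\phi}$ if $\kappa<\frac12-d(r)$ and $\theta$ is small enough.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from Cauchy--Schwarz in $\xi$. For (a), use \eqref{kato} and the bound $\lb\tau\rb^{2\sigma}\lb\xi\rb^{-2r}\lesssim\lb\xi\rb^{m-1}$ on the support of $\wh{w^\flat}$. For (b), use $\lb\tau-\phi\rb\approx\lb\tau\rb$ on the support of $\wh{w^\sharp}$, and
\[
\int_{|\xi|^m\le|\tau|}\lb\xi\rb^{-2r}d\xi\lesssim\lb\tau\rb^{2d(r)}\log(2+|\tau|).
\]
In (c), the part $w^\sharp$ is covered by (b). We may assume $\kappa>0$ and write $\kappa=\sigma(r')$ with $r'<r$. On the support of $\wh{w^\flat}$ we have $\lb\tau-\phi\rb\lesssim\lb\xi\rb^m$. Hence $\|w^\flat\|_{X^{r',\nu}_\phi}\lesssim\|w\|_{X^{r,b}_\phi}$ once $3m\theta\le r-r'$, and (a) applies.
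\end{proof}

Taking $c=\nu-1$ in (b) shows that the correction term matters only above regularity $\frac12$:
\begin{equation}\label{lowN}
\|F\|_{N^r_\phi}\approx\|F\|_{X^{r,\nu-1}_\phi}\qquad\text{if }r\le\tfrac12.
\end{equation}

\section{Notion of a solution}\label{sec:solution}

For $\tau=|\tau|e^{i\vartheta}$ with $-\pi\le\vartheta\le0$, let
\[
\zeta(\tau)=|\tau|^{1/m}e^{i(\vartheta+(m-1)\pi)/m}.
\]
Then $\phi(\zeta)=\tau$, $\operatorname{Im}\zeta\ge0$, and $\zeta$ is holomorphic in the open lower half-plane. Among the numbers $\zeta(\pm1)$, the only real one is $\zeta(-1)=1$ for $m=2$. In that case put $\psi_-(y)=e^{iy}$. In the other three cases put
\[
\psi_\pm(y)=\rho(y)e^{i\zeta(\pm1)y},
\]
where $\rho$ is smooth and real, vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$. These three profiles are Schwartz functions. For $m=3$ we have $\psi_-=\overline{\psi_+}$, and as in \cite{CST} we adjust $\rho$ on $(-1,0)$ so that $\int\psi_\pm=0$.

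The boundary operator of \cite{BSZ1,ET,CT} and the truncated whole-line solution are
\begin{align*}
Bh(x,t)&=\frac1{2\pi}\int_\R e^{it\tau}\,\psi_{\operatorname{sgn}\tau}\big(|\tau|^{1/m}x\big)\,\wh h(\tau)\,d\tau,\\
\Lambda(w_0,F)&=\eta(t)\Big[e^{it\phi(D)}w_0+\int_0^te^{i(t-t')\phi(D)}F(t')\,dt'\Big].
\end{align*}
The linear problem on the half-line will be solved by
\[
\cS_\phi(w_0,f,F)=\Lambda(w_0,F)+\eta Bh,\qquad h=\chi\cdot\big(f-\Lambda(w_0,F)|_{x=0}\big).
\]
We write $\cS$ and $\wt\cS$ for the two cases. The operator $\wt\cS$ sends real data to real functions.

Extend $u_0,v_0$ to $u_{0e},v_{0e}$ on $\R$ by bounded linear extension operators that preserve real functions. For $U=(u,v)$ put
\[
\mathbf F(U)=\big(F_1(U),F_2(U)\big)=\Big(-i\alpha uv-i\beta|u|^2u,\ \ \partial_x\big(\gamma|u|^2-\tfrac12v^2\big)\Big).
\]
For $0<T\le\frac12$, the integral form of \eqref{SKdV} is
\begin{equation}\label{integral}
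U=\Gamma U:=\Big(\cS\big(u_{0e},f,\eta_TF_1(U)\big),\ \wt\cS\big(v_{0e},g,\eta_TF_2(U)\big)\Big).
\end{equation}
We solve it in
\[
E=\big\{(u,v)\in X^{s,b}\times(\wt X^{k,b}\cap D_\nu):\ v\text{ real}\big\}.
\]
By Lemma \ref{lem:trace}(c), both components of $U\in E$ lie in $A^0\subset C_xL^2_t$. If $\beta\ne0$, then also $u\in L^4$ by (A5). So $U$ has a trace at $x=0$, and all products in $\mathbf F(U)$ are ordinary, locally integrable products. In particular, the restriction of $\mathbf F(U)$ to an open set depends only on the restriction of $U$ to that set.

\begin{definition}\label{def:sol}
A solution on $Q_T$ is a pair $U\in E\cap C([0,T];H^s(\R)\times H^k(\R))$ that satisfies the equations of \eqref{SKdV} in $\mathcal D'(Q_T)$, the initial conditions on $\R^+$, and the boundary conditions on $(0,T)$. The lifetime $T_{\max}$ is the supremum of all $T$ for which such a pair exists.
\end{definition}

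\begin{definition}\label{def:LWP}
Local well-posedness means that the following hold for every sufficiently small $\theta$.
\begin{enumerate}
\item[(i)] For each bounded set of data in $\mathcal H^{s,k}$ there are a time $T>0$ and a ball of $E$ in which \eqref{integral} has exactly one solution. It is a solution on $Q_T$, it lies in $Z^s\times\wt Z^k$, and it is a Lipschitz function of the data in that norm.
\item[(ii)] For every $T>0$, any two solutions on $Q_T$ with the same data agree on $Q_T$, whatever their size.
\end{enumerate}
\end{definition}

\begin{rmk}
The solution space in \cite[Definition 3.2]{CST} is built from the norms $X^{r,b'}_\phi$, $\|\lb\xi\rb^r\wh w\|_{L^2_\xi L^1_\tau}$, $C_tH^r_x$, $C_xH^\sigma_t$ and, for $v$, $D_\nu$, all restricted to $[0,T]$, with $b'<\frac12$ close to $\frac12$. Our space $Z^s\times\wt Z^k$ embeds in it for all such $b'$ at once. Conversely, for $b'\ge b$ a solution in that space is a solution in our sense. Part (i) is the fixed point statement of \cite[Section 5.1]{CST}. Part (ii) includes the independence of the extensions proved in \cite[Section 5.3]{CST}. It also gives independence of $\eta$ and $\rho$.
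\end{rmk}

\section{A priori estimates}\label{sec:estimates}

\subsection{Linear estimates}
In this subsection $\frac1{12}\le\sigma(r)<\frac32$ and $r\ne\frac12$. This covers every regularity that we need, and it implies $r+m-2>-\frac12$. Estimates of the following kind are found in \cite{CK,ET,CT,CST}.

\begin{lem}\label{lem:line}
If $\eta F=F$, then $\|\Lambda(w_0,F)\|_{Z^r_\phi}\lesssim\|w_0\|_{H^r}+\|F\|_{N^r_\phi}$.
\end{lem}

\begin{proof}
Let $w=\Lambda(w_0,F)$, and let $w_1$ be the same expression with $\eta'$ in place of $\eta$. By (A1), both are bounded in $X^{r,\nu}_\phi$ by the right-hand side. Since $\nu>\frac12$, this controls the first three terms of $\|w\|_{Z^r_\phi}$. It also controls $\|w^\flat\|_{A^\sigma}$, by Lemma \ref{lem:trace}(a). For $w^\sharp$ we use the equation $Lw=F+w_1$, whose symbol has size $\lb\tau\rb$ on the support of $\wh{w^\sharp}$. With Lemma \ref{lem:trace}(b) it gives
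\[
\|w^\sharp\|_{A^\sigma}\lesssim\|F^\sharp\|_{A^{\sigma-1}}+\|w_1^\sharp\|_{A^{\sigma-1}}\lesssim\|F\|_{N^r_\phi}+\|w_1\|_{X^{r,\nu}_\phi}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:boundary}
We have $\|\eta Bh\|_{Z^r_\phi}\lesssim\|h\|_{H^\sigma(\R)}$.
\end{lem}

\begin{proof}
For $m=2$, the part $\tau<0$ of $\eta Bh$ is $\Lambda(w_0,0)$ with $\wh{w_0}(\xi)=2\xi\chi(\xi)\wh h(-\xi^2)$. A change of variables gives $\|w_0\|_{H^r}\lesssim\|h\|_{H^\sigma}$, so Lemma \ref{lem:line} applies. In each remaining part the sign of $\tau$ is fixed, and the profile $\psi$ is a Schwartz function with $|\wh\psi(y)|\lesssim|y|^{m-2}$. Write $\mu=|\tau|^{1/m}$.

For $|\tau|\le1$ we have $\|\eta(t)e^{it\tau}\psi(\mu x)\|_{Z^r_\phi}\lesssim\|\psi(\mu\,\cdot)\|_{H^5}\lesssim\mu^{-1/2}$. This is square integrable in $\tau$, so this range contributes $O(\|h\|_{L^2})$.

For $|\tau|\ge1$ we drop the factor $\eta$ and estimate the function $w$ given by
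\[
\wh w(\xi,\tau)=\mu^{-1}\wh\psi(\xi/\mu)\,\wh h(\tau)\,\mathbf 1_{\pm\tau\ge1}.
\]
Clearly $\|w\|_{A^\sigma}\lesssim\|h\|_{H^\sigma}$. For $|\xi|\le1$ we have $|\wh w|\lesssim\mu^{1-m}|\wh h|\le|\tau|^{-1/2}|\wh h|$. This bounds the $D_\nu$ norm, since $\nu-\frac12\le\sigma$.

For the other two norms put $\Psi(y)=(1+|y|^r)\lb y\rb^{m/2}|\wh\psi(y)|$. Since $r+m-2>-\frac12$, we have $\Psi\in L^2$ and $|y|^{-1/2}\Psi\in L^1$. As $\mu\ge1$,
\[
\lb\xi\rb^r\lb\tau-\phi(\xi)\rb^{c}|\wh w|\lesssim\mu^{r+cm-1}\Psi(\xi/\mu)|\wh h(\tau)|,\qquad c\in\{0,\tfrac12\}.
\]
The case $c=\frac12$ gives $\|w\|^2_{X^{r,1/2}_\phi}\lesssim\int\mu^{2r+m-1}|\wh h|^2d\tau\le\|h\|^2_{H^\sigma}$. For $c=0$, let $J(\mu)=\mu^{r+m-1}|\wh h(\pm\mu^m)|\mathbf 1_{\mu\ge1}$, so that $\|J\|_{L^2}\lesssim\|h\|_{H^\sigma}$. The substitution $y=\xi/\mu$ and Minkowski's inequality give, as in \cite{CST},
\[
\|\lb\xi\rb^r\wh w\|_{L^2_\xi L^1_\tau}\lesssim\Big\|\int\Psi(y)J(\xi/y)\frac{dy}{|y|}\Big\|_{L^2_\xi}\le\big\||y|^{-1/2}\Psi\big\|_{L^1}\|J\|_{L^2}.\qedhere
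\]
\end{proof}

\begin{prop}\label{prop:linear}
Let $w_0\in H^r(\R)$, $f\in H^\sigma(\R^+)$ and $F=\eta F\in N^r_\phi$. If $r>\frac12$, assume $w_0(0)=f(0)$. Then $w=\cS_\phi(w_0,f,F)$ satisfies
\[
\|w\|_{Z^r_\phi}\lesssim\|w_0\|_{H^r}+\|f\|_{H^\sigma(\R^+)}+\|F\|_{N^r_\phi}.
\]
Moreover $Lw=F$ in $Q_1$, $w(\cdot,0)=w_0$ on $\R^+$, and $w(0,\cdot)=f$ on $(0,1)$. If $\eta$ is replaced throughout by $\eta_T$, the same holds on $Q_T$, with a constant depending on $T$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:line}, the function $f-\Lambda(w_0,F)|_{x=0}$ is bounded in $H^\sigma(\R^+)$. It vanishes at $t=0$ if $\sigma>\frac12$. So (A3) bounds $h$ in $H^\sigma(\R)$, and Lemma \ref{lem:boundary} gives the estimate.

For $x\ge0$, the function $Bh(x,\cdot)$ is obtained from $h$ by the Fourier multiplier $e^{i\zeta(\tau)x}$. Hence $Bh(0,\cdot)=h$, and $LBh=0$ for $x>0$. The multiplier is bounded and holomorphic in the lower half-plane, and $h$ is supported in $t\ge0$. By the Paley--Wiener theorem, $Bh=0$ for $x>0$, $t<0$ (compare \cite{Ca}). Since $\eta Bh\in C_tH^r_x$, it also vanishes on $\R^+$ at $t=0$.
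\end{proof}

\begin{lem}\label{lem:unique}
Let $w\in C([0,T];H^r(\R))\cap C(\R_x;L^2(0,T))$. If $Lw=0$ in $Q_T$, $w(\cdot,0)=0$ on $\R^+$ and $w(0,\cdot)=0$ on $(0,T)$, then $w=0$ on $Q_T$.
\end{lem}

\begin{proof}
First note that $z,D^mz\in H^r(\R^+)$ implies $z\in H^{r+m}(\R^+)$, for any real $r$. Indeed, extend $(D^m+i)z$ to $z_1\in H^r(\R)$. Then $z-(D^m+i)^{-1}z_1$ is a tempered solution of $(D^m+i)y=0$ on $\R^+$, hence a sum of decaying exponentials. The closed graph theorem gives the corresponding bound.

Now set $w=0$ for $t<0$. The equation continues to hold on $\R^+\times(-\infty,T)$. Let $w_\epsilon$ be the convolution of $w$ in $t$ with a mollifier supported in $(0,\epsilon)$. It is smooth in $t$ with values in $H^r(\R^+)$. By the equation and the first paragraph, it is then smooth in $t$ with values in every $H^n(\R^+)$. It vanishes at $t=0$ and at $x=0$. Integration by parts shows that $\frac d{dt}\|w_\epsilon\|^2_{L^2(\R^+)}$ equals $0$ if $m=2$, and $-|\partial_xw_\epsilon(0,t)|^2$ if $m=3$. So $w_\epsilon=0$, and we let $\epsilon\to0$.
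\end{proof}

In particular, the linear evolution $S_0^t(u_0,f)$ is well defined on every $Q_T$.

\subsection{Nonlinear estimates}
In the next two statements $(s,k)$ is admissible, $a=0$ or $0<a<a_*$, and $\theta$ is sufficiently small. Both are proved in Section \ref{sec:proofs}.

\begin{prop}\label{prop:multi}
We have
\begin{align}
\|uv\|_{X^{s+a,-b}}&\lesssim\|u\|_{X^{s,b}}\|v\|_{\wt X^{k,b}},\label{uv}\\
\|\partial_x(u_1\overline{u_2})\|_{\wt X^{k,-b}}&\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}},\label{uu}\\
\|\partial_x(v_1v_2)\|_{\wt X^{k,-b}}&\lesssim\|v_1\|_{\wt X^{k,b}\cap D_\nu}\|v_2\|_{\wt X^{k,b}\cap D_\nu},\label{vv}\\
\|u_1\overline{u_2}u_3\|_{X^{s+a,-b}}&\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}}\|u_3\|_{X^{s,b}}\qquad(\text{if }\beta\ne0).\label{uuu}
\end{align}
\end{prop}

\begin{prop}\label{prop:lip}
For all $T>0$ and $U,U'\in E$,
\[
\big\|\eta_T\big(\mathbf F(U)-\mathbf F(U')\big)\big\|_{N^{s+a}\times\wt N^k}\lesssim\|\eta_T\|_{H^{\frac12-\theta}}\big(1+\|U\|_E+\|U'\|_E\big)^2\|U-U'\|_E.
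\]
\end{prop}

By scaling, $\|\eta_T\|_{H^{1/2-\theta}}\lesssim T^\theta$ for $T\le1$.

\section{Proof of the main result}\label{sec:main}

\subsection{A contraction argument}
Let the data have norm at most $K$, and let $T\le\frac12$, so that $\eta\eta_T=\eta_T$. Propositions \ref{prop:linear} and \ref{prop:lip} with $a=0$ give
\[
\|\Gamma0\|_{Z^s\times\wt Z^k}\le CK,\qquad
\|\Gamma U-\Gamma U'\|_{Z^s\times\wt Z^k}\le CT^\theta\big(1+\|U\|_E+\|U'\|_E\big)^2\|U-U'\|_E.
\]
The norm on the left dominates that of $E$. Choose $T$ with $CT^\theta(1+4CK)^2\le\frac12$. Then $\Gamma$ is a contraction of the closed ball of radius $2CK$ in $E$. Its fixed point lies in $Z^s\times\wt Z^k$, and it is a solution on $Q_T$ by Proposition \ref{prop:linear}.

Let $U,U'$ be the fixed points for two sets of data at distance $\delta$. Since $\cS_\phi$ is linear, the same estimates give $\|U-U'\|_{Z^s\times\wt Z^k}\le C\delta+\frac12\|U-U'\|_E$. This proves part (i) of Definition \ref{def:LWP}.

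\subsection{Uniqueness of solutions}
Let $U,U'$ be solutions on $Q_T$ with the same data. For $0<T'\le\min(T,\frac12)$ put
\[
q=\inf\big\{\|W\|_E:\ W=U-U'\text{ on }Q_{T'}\big\}.
\]
Take any $W$ in this infimum with $\|W\|_E\le\|U-U'\|_E$. The forcing term $\eta_{T'}(\mathbf F(U'+W)-\mathbf F(U'))$ agrees with $\mathbf F(U)-\mathbf F(U')$ on $Q_{T'}$. Let $W^*$ be the pair given by Proposition \ref{prop:linear} for this forcing term and zero data. By Lemma \ref{lem:unique}, $W^*=U-U'$ on $Q_{T'}$. Therefore
\[
q\le\|W^*\|_E\le C(T')^\theta\big(1+\|U\|_E+\|U'\|_E\big)^2\|W\|_E\le\tfrac12\|W\|_E,
\]
if $T'$ is small in terms of $\|U\|_E+\|U'\|_E$. Taking the infimum over $W$ gives $q=0$, so $U=U'$ on $Q_{T'}$. By continuity they also agree on $\R^+$ at time $T'$. The norm of $E$ is invariant under time translation, so finitely many steps of this length reach $T$. This proves part (ii).

In particular, a solution on $Q_T$ and a solution restarted from its value at a time $t_0<T$ agree for $x>0$ on their common time interval. A smooth partition of unity in $t$ joins them into one solution. Thus $[0,T_{\max})$ contains all times reached by iterating the local construction.

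\subsection{Nonlinear smoothing}
Let $T<T_{\max}$ and let $U$ be a solution on $Q_T$. We use Proposition \ref{prop:linear} with the cutoff $\eta_{2T}$ and the forcing term $\eta_T\mathbf F(U)$. Proposition \ref{prop:lip} with $a=0$ and Lemma \ref{lem:unique} show that $U$ agrees on $Q_T$ with an element of $Z^s\times\wt Z^k$. Replace $U$ by that element. It belongs to $E$ for every smaller $\theta$, so we may now choose $\theta$ in terms of $a$.

Let $0\le a<a_*$. After increasing $a$ slightly if necessary, we may assume $s+a\ne\frac12$. By Lemma \ref{lem:unique},
\[
u-S_0^t(u_0,f)=\cS\big(0,0,\eta_TF_1(U)\big)\qquad\text{on }Q_T.
\]
Zero data are compatible at every regularity. So Propositions \ref{prop:linear} and \ref{prop:lip} place the right-hand side in $Z^{s+a}\subset C_tH^{s+a}_x$. This completes the proof of Theorem \ref{main}. \qed

\section{Proofs of nonlinear estimates}\label{sec:proofs}

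\subsection{A pointwise criterion}
Each phase $\phi_j$ below is one of $-\xi^2$, $\xi^2$, $\xi^3$. Complex conjugation exchanges $X^{r,b}_{-\xi^2}$ with $X^{r,b}_{\xi^2}$ and preserves $X^{r,b}_{\xi^3}$. For two waves with frequencies $\xi_1,\xi_2$ define
\[
V=|\phi_1'(\xi_1)-\phi_2'(\xi_2)|+|\phi_1''(\xi_1)+\phi_2''(\xi_2)|^{1/2}+|\phi_1'''-\phi_2'''|^{1/3}.
\]

\begin{lem}\label{lem:bi}
Let $\epsilon>0$ and $R=\max(\lb\xi_1\rb,\lb\xi_2\rb)$. If $\theta$ is small in terms of $\epsilon$, then
\[
\Big\|\iint R^{-\epsilon}V^{1/2}\,|\wh{w_1}(\xi_1,\tau_1)|\,|\wh{w_2}(\xi-\xi_1,\tau-\tau_1)|\,d\xi_1d\tau_1\Big\|_{L^2_{\xi,\tau}}\lesssim\|w_1\|_{X^{0,b}_{\phi_1}}\|w_2\|_{X^{0,b}_{\phi_2}},
\]
where $R$ and $V$ are evaluated at $\xi_2=\xi-\xi_1$.
\end{lem}

\begin{proof}
Fix $(\xi,\tau)$. Put $P(\xi_1)=\phi_1(\xi_1)+\phi_2(\xi-\xi_1)-\tau$, so that $V=\sum_{j=1}^3|P^{(j)}|^{1/j}$, and put $\delta=2-4b=8\theta$. By Cauchy--Schwarz, followed by (A4) in $\tau_1$, it suffices to bound
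\[
\int R^{-2\epsilon}\,V\lb P\rb^{\delta-1}\,d\xi_1
\]
uniformly in $(\xi,\tau)$. Let $S=\sum_z|\xi_1-z|^{-1}$, where $z$ runs over the at most three complex roots of $P+i$, with multiplicity. Since $P$ is real, $|P+i|=\lb P\rb\ge1$. Differentiating the factorization of $P+i$ gives $|P^{(j)}|\le\lb P\rb S^j$, and hence $V\le3\lb P\rb S$. Also $V\lesssim R^2$. For $3\delta<2\epsilon$ the integrand is therefore
\[
R^{-2\epsilon}V^\delta\big(V/\lb P\rb\big)^{1-\delta}\lesssim\lb\xi_1\rb^{2\delta-2\epsilon}\sum_z|\xi_1-\operatorname{Re}z|^{\delta-1}.
\]
The singularities are integrable, and the two negative exponents add up to less than $-1$. So the integral is bounded independently of the roots.
\end{proof}

Now take three waves with $\xi_1+\xi_2+\xi_3=0$. Let $V_j$ be the quantity $V$ for the pair that omits $j$, and put
\[
R=\max_j\lb\xi_j\rb,\qquad\Omega=\sum_j\phi_j(\xi_j),\qquad G=\max_jV_j+|\Omega|\min_jV_j.
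\]

\begin{lem}\label{lem:tri}
Suppose that a multiplier $M(\xi_1,\xi_2,\xi_3)\ge0$ satisfies
\begin{equation}\label{criterion}
M\lesssim R^{-\epsilon}G^{1/2}\qquad\text{for some }\epsilon>0.
\end{equation}
Then, for $\theta$ small in terms of $\epsilon$,
\begin{equation}\label{form}
\int_{\substack{\xi_1+\xi_2+\xi_3=0\\ \tau_1+\tau_2+\tau_3=0}}M\prod_{j=1}^3|\wh{w_j}(\xi_j,\tau_j)|\lesssim\prod_{j=1}^3\|w_j\|_{X^{0,b}_{\phi_j}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\lambda_j=\lb\tau_j-\phi_j(\xi_j)\rb$. We have $|\Omega|\le\sum_j\lambda_j$ and $|\Omega|\lesssim R^3$, so $|\Omega|\lesssim R^{3(1-2b)}\max_j\lambda_j^{2b}$. For small $\theta$ it follows that
\[
M\lesssim R^{-\epsilon/2}\sum_j\lambda_j^bV_j^{1/2}.
\]
In the $j$th term, put $\lambda_j^b\wh{w_j}$ in $L^2$ and apply Lemma \ref{lem:bi} to the other two factors.
\end{proof}

\subsection{Proof of Proposition \ref{prop:multi}}

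\subsubsection*{The coupling terms}
By duality, \eqref{uv} and \eqref{uu} follow from \eqref{form} with the same phases $(\phi_1,\phi_2,\phi_3)=(-\xi^2,\xi^2,\xi^3)$. Write $\xi=\xi_3$ and $\omega=\xi_1-\xi_2$. The respective multipliers are at most
\[
M_1=\lb\xi_1\rb^{-s}\lb\xi_2\rb^{s+a}\lb\xi\rb^{-k},\qquad M_2=\lb\xi_1\rb^{-s}\lb\xi_2\rb^{-s}\lb\xi\rb^{k+1}.
\]
Direct computation gives
\[
\Omega=\xi(\xi^2+\omega),\qquad V_3=2|\xi|,\qquad V_1\ge1+|3\xi^2+\omega+\xi|,\qquad V_2\ge1+|3\xi^2+\omega-\xi|.
\]
We check \eqref{criterion} in two cases.

\smallskip
\noindent\emph{Case 1: $|\xi|\ge1$ and $|\omega|\le\xi^2/2$.} Here $|\Omega|\gtrsim|\xi|^3$ and $\min_jV_j\gtrsim|\xi|$, so $G^{1/2}\gtrsim\lb\xi\rb^2$. Also $R\lesssim\lb\xi\rb^2$. It is thus enough to bound each multiplier by a power of $\lb\xi\rb$ with exponent less than $2$.

If $|\xi_2|\le2|\xi|$, then $(\lb\xi_2\rb/\lb\xi_1\rb)^s\lesssim\lb\xi\rb^{|s|}$ gives $M_1\lesssim\lb\xi\rb^{|s|+a-k}$. Otherwise $\lb\xi_1\rb\approx\lb\xi_2\rb$, and $M_1\lesssim\lb\xi\rb^{2a-k}$. For $s\ge0$ the first exponent is less than $2$ because $a<k-s+2$. For $s<0$ it is less than $\frac3{16}+\frac12+\frac34$. The second exponent is less than $1+\frac34$.

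Since $\lb\xi\rb\lesssim\lb\xi_1\rb\lb\xi_2\rb\lesssim\lb\xi\rb^4$, we have $M_2\lesssim\lb\xi\rb^{k+1-\min(s,4s)}$. This exponent is less than $2$ because $k<\min(4s,s+1)$.

\smallskip
\noindent\emph{Case 2: all other frequencies.} Here $\lb\xi_1\rb\approx\lb\xi_2\rb\approx\lb\omega\rb\approx R\gtrsim\lb\xi\rb^2$. We claim that $G\gtrsim R$. We always have $\max_jV_j\ge1+|3\xi^2+\omega|$, which suffices if $|\xi|\le1$. If $|\xi|\ge1$, then $\min_jV_j\ge1$, and so
\[
G\ge1+|3\xi^2+\omega|+|\xi^2+\omega|\gtrsim\lb\omega\rb.
\]
On the other hand,
\[
M_1\approx R^a\lb\xi\rb^{-k}\lesssim R^{a+k_-/2},\qquad M_2\approx R^{-2s}\lb\xi\rb^{k+1}\lesssim R^{(k+1-4s)/2}.
\]
Both exponents are less than $\frac12$, because $a<\frac12\min(1,k+1)$ and $k<4s$. This proves \eqref{uv} and \eqref{uu}.

\subsubsection*{The KdV term}
Estimate \eqref{vv} is Holmer's version \cite{Ho} of the estimate in \cite{KPV}. Now all three phases are $\xi^3$. For $\{i,j,l\}=\{1,2,3\}$,
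\[
M=\frac{|\xi_3|\lb\xi_3\rb^k}{\lb\xi_1\rb^k\lb\xi_2\rb^k},\qquad\Omega=3\xi_1\xi_2\xi_3,\qquad V_j\approx|\xi_j||\xi_i-\xi_l|+|\xi_j|^{1/2}.
\]
By symmetry assume $|\xi_1|\le|\xi_2|$, and let $n=\min_j|\xi_j|$. If $R\le100$, then $M\lesssim|\xi_3|\lesssim V_3^{1/2}$, which gives \eqref{criterion}. Let $R>100$. If $n\ge R/10$, then $G^{1/2}\gtrsim R^{7/4}$ and $M\approx R^{1-k}$, so \eqref{criterion} holds because $k>-\frac34$.

If $n<R/10$, then $|\Omega|\approx nR^2$ and $\min_jV_j\gtrsim nR$. Hence $G^{1/2}\gtrsim nR^{3/2}$, while
\[
M\lesssim nR^{2k_-}\quad\text{if }n=|\xi_3|,\qquad\qquad M\approx n^{-k}R\le nR\quad\text{if }n=|\xi_1|\ge1.
\]
Again \eqref{criterion} holds, since $2k_-<\frac32$.

There remains the region $|\xi_1|<1$, $R>100$, where $M\approx\lb\xi_2\rb^{1/2}\lb\xi_3\rb^{1/2}$. This is the only place where $D_\nu$ is needed. By Young's inequality, the integral in \eqref{form} over this region is at most a constant times
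\[
\|\mathbf 1_{|\xi|\le1}\wh{w_1}\|_{L^1_\tau L^2_\xi}\prod_{j=2,3}\|\lb\xi\rb^{1/2}\wh{w_j}\|_{L^2_\tau L^{4/3}_\xi}\lesssim\|w_1\|_{D_\nu}\|w_2\|_{\wt X^{0,b}}\|w_3\|_{\wt X^{0,b}}.
\]
For the first factor we used Cauchy--Schwarz in $\tau$. For the others we used H\"older's inequality in $\xi$ and \eqref{kato} with $p=4b$.

\subsubsection*{The cubic term}
For $s>0$, estimate \eqref{uuu} is due to Erdo\u gan and Tzirakis \cite{ET}. We have $s\ge0$, $a\le2s$ and $a<\frac12$. Duality leads to the analogue of \eqref{form} with four factors $w_j\in X^{0,b}_{\pm\xi^2}$, where we may assume $\wh{w_j}\ge0$. The multiplier is
\[
M=\lb\xi_4\rb^{s+a}\prod_{j\le3}\lb\xi_j\rb^{-s}\lesssim\lb\xi_4\rb^a.
\]
If $\lb\xi_4\rb\le4\lb\xi_j\rb$ for all $j\le3$, then $M\lesssim\lb\xi_4\rb^{a-2s}\le1$, and we put all four factors in $L^4$ by (A5). Otherwise $\lb\xi_4\rb>4\lb\xi_j\rb$ for some $j$. The pair $(j,4)$ then has $V\ge2(|\xi_4|-|\xi_j|)\ge\lb\xi_4\rb$. We apply Lemma \ref{lem:bi} to this pair with $\epsilon=\frac12-a$, and put the other two factors in $L^4$. \qed

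\subsection{Proof of Proposition \ref{prop:lip}}
By multilinearity, it suffices to bound $\eta_T$ times each of the four expressions in Proposition \ref{prop:multi}. For fixed $\xi$, apply the product law (A2) in the variable $\tau-\phi(\xi)$, with $d_1=\theta$ and $d_2=1-2\theta$. This gives
\[
\|\eta_TF\|_{X^{r,\nu-1}_\phi}\lesssim\|\eta_T\|_{H^{1/2-\theta}}\|F\|_{X^{r,-b}_\phi}.
\]
So Proposition \ref{prop:multi} handles the first term of each $N$ norm. By \eqref{lowN}, only the correction terms for $s+a>\frac12$ and for $k>\frac12$ remain.

The $A^\kappa$ norm of $w$ is the $H^\kappa(\R)$ norm of the function whose Fourier transform is $w^*(\tau)=\|\wh w(\cdot,\tau)\|_{L^1}$. It is unchanged by conjugation of $w$. Since $(w_1w_2)^*\lesssim w_1^**w_2^*$, (A2) yields
\[
\|w_1w_2\|_{A^{\frac12-d_1-d_2}}\lesssim\|w_1\|_{A^{\frac12-d_1}}\|w_2\|_{A^{\frac12-d_2}}\qquad(d_1,d_2>0,\ d_1+d_2<1).
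\]
The same holds with $w_1=\eta_T$ measured in $H^{\frac12-d_1}$. Together with Lemma \ref{lem:trace}(c), this gives the following rule for small $\theta$, in which any factor may be conjugated:
\begin{equation}\label{rule}
\Big\|\eta_T\prod_jw_j\Big\|_{A^{\frac12-e}}\lesssim\|\eta_T\|_{H^{\frac12-\theta}}\prod_j\|w_j\|_{X^{r_j,b}_{\phi_j}}\qquad\text{if }\ \sum_jd(r_j)<e<1.
\end{equation}
Here each $\sigma(r_j)$ is positive, and each defect is computed for the equation to which the factor belongs. The defects of $u$ and $v$ are
\[
d_u=\tfrac14(1-2s)_+,\qquad d_v=\tfrac16(1-2k)_+<\tfrac5{12}.
\]

\noindent\emph{The Schr\"odinger equation, $r=s+a>\frac12$.} We have $\sigma-1=\frac12-e$ with $e=\frac{5-2r}4\in(0,1)$. By \eqref{rule}, we need $d_u+d_v<e$ and $3d_u<e$. If $s<\frac12$, then $a<\frac12$ forces $s>0$ and $r<1$. Thus $d_u<\frac14$ and $e>\frac34$, which suffices. If $s>\frac12$, then $d_u=0$, and $r<\min(\frac52,k+2)$ gives $e>\frac14(1-2k)_+\ge d_v$.

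\smallskip
\noindent\emph{The KdV equation, $\frac12<k<\frac52$.} On the support of $\wh{w^\sharp}$ we have $|\xi|\le|\tau|^{1/3}$. Hence $\|\partial_xw^\sharp\|_{A^{\sigma-1}}\le\|w\|_{A^{1/2-e}}$ with $e=\frac{5-2k}6\in(0,1)$. We apply \eqref{rule} to $u_1\overline{u_2}$ and $v_1v_2$. Since $d_v=0$, we need only $2d_u<e$. This is trivial if $s>\frac12$. Otherwise $k<\min(4s,s+1)$ gives $s>0$ and $e>\frac{3-2s}6>\frac{1-2s}2=2d_u$.

\smallskip
\noindent\emph{The KdV equation, $\frac52\le k<\frac72$.} Now $s>\frac32$, so $u$, $\partial_xu$, $v$ and $\partial_xv$ all have regularity above $\frac12$ and defect zero. We expand the derivative by the Leibniz rule and use \eqref{rule} with $e=\frac32-\sigma=\frac{7-2k}6\in(0,1)$. \qed

\section{Appendix}

The following standard facts were used above.

\begin{enumerate}
\item[(A1)] \cite[Proposition 2.12]{T2} For a real polynomial $\phi$, $\varphi\in C_c^\infty(\R)$, $r\in\R$ and $\frac12<\nu<1$,
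\[
\Big\|\varphi(t)\Big[e^{it\phi(D)}w_0+\int_0^te^{i(t-t')\phi(D)}F(t')\,dt'\Big]\Big\|_{X^{r,\nu}_\phi}\lesssim\|w_0\|_{H^r}+\|F\|_{X^{r,\nu-1}_\phi}.
\]
\item[(A2)] \cite[Theorem 8.3.1]{Hor} For $d_1,d_2>0$ with $d_1+d_2<1$,
\[
\|h_1h_2\|_{H^{1/2-d_1-d_2}(\R)}\lesssim\|h_1\|_{H^{1/2-d_1}(\R)}\|h_2\|_{H^{1/2-d_2}(\R)}.
\]
\item[(A3)] \cite[Chapter 1, \S11]{LM} We have $\|\chi h\|_{H^\sigma(\R)}\lesssim\|h\|_{H^\sigma(\R^+)}$ if $0\le\sigma<\frac12$, or if $\frac12<\sigma<\frac32$ and $h(0)=0$.
\item[(A4)] For $\frac14<b<\frac12$, we have the calculus inequality $\int\lb y-y_1\rb^{-2b}\lb y-y_2\rb^{-2b}dy\lesssim\lb y_1-y_2\rb^{1-4b}$.
\item[(A5)] For $b>\frac38$, we have $\|w\|_{L^4(\R^2)}\lesssim\|w\|_{X^{0,b}_{\pm\xi^2}}$. This interpolates between Plancherel's theorem and the Strichartz embedding $X^{0,c}_{\pm\xi^2}\subset L^6(\R^2)$, $c>\frac12$; see \cite[\S2.6]{T2}.
\end{enumerate}

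\end{document}
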